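\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Breathers and surface modes in Hertzian chains\\ at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider oscillators coupled by Hertzian contacts without precompression, a model for Newton's cradle and for arrays of cantilevers carrying beads. James, Cuevas and Kevrekidis proved that this system has breathers and surface modes when the on-site potential is anharmonic and the contacts are weak, and they left the case of stronger contacts open. We remove the restriction on the contact stiffness. For harmonic or hard on-site potentials, bond-centered and site-centered breathers exist at every frequency above the linear one. Hard potentials also support surface modes above an explicit frequency. For soft potentials we obtain breathers on both sides of the linear frequency, as well as surface modes bifurcating from rest, whose amplitude and energy are estimated. All these solutions decay doubly exponentially in space.
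\end{abstract}

Two elastic spheres repel each other with a force proportional to the power $3/2$ of their overlap, and do not interact once they are separated. A chain of beads that merely touch therefore carries no linear sound waves, and nonlinearity governs its motion at all amplitudes. The best known consequence is the propagation of very narrow solitary waves \cite{neste,review}.

Discrete breathers, i.e.\ oscillations that are periodic in time and localized in space \cite{flg}, are harder to sustain in such a medium. Since contacts can only push, a free uncompressed chain has none \cite{jkc}. This obstruction disappears when each bead is held near its rest position by a string or a cantilever. The resulting model is
\begin{equation}
\label{eqm}
\ddot y_n+y_n+s\,y_n^3=f_{n-1}-f_n,\qquad f_n=\gamma\,(y_n-y_{n+1})_+^{3/2},\qquad n\in\Gamma ,
\end{equation}
where $\gamma>0$, $s\in\mathbb{R}$ and $(a)_+=\max(a,0)$. The chain is either infinite ($\Gamma=\mathbb{Z}$) or semi-infinite with a free end ($\Gamma=\mathbb{N}_0$ and $f_{-1}=0$). The on-site potential is called hard if $s>0$, harmonic if $s=0$ and soft if $s<0$. The conserved energy is
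\[
\mathcal{H}=\sum_n \tfrac12\dot y_n^2+\tfrac12y_n^2+\tfrac s4y_n^4+\tfrac25\gamma\,(y_n-y_{n+1})_+^{5/2}.
\]

We look for nonzero solutions that are even in time, have \emph{minimal} period $T=2\pi/\omega$, and satisfy $\sum_n\|y_n\|_\infty^2<\infty$. We call them breathers of frequency $\omega$ if $\Gamma=\mathbb{Z}$. If $\Gamma=\mathbb{N}_0$ we call them surface modes, and our statements specify in which sense they are attached to the first bead. As in \cite{jkc}, a breather is bond-centered if it is invariant under $\Sy_1$ and site-centered if it is invariant under $\Sy_2$, where
\[
\Sy_1y_n(t)=-y_{1-n}(t),\qquad \Sy_2y_n(t)=-y_{-n}(t+T/2).
\]
No breather is of both types, even up to a translation, since $\|y_n\|_\infty$ would then be periodic in $n$.

\vspace{1ex}

We first recall what is known. Both breather types were computed numerically in \cite{jkc} for $\gamma=1$ and $\omega>1$. Surface modes were computed by James, Cuevas and Kevrekidis in \cite{nolta}. They found them above a critical frequency for a hard potential, and just below $\omega=1$, with vanishing energy, for a soft one. Using the anticontinuum method \cite{aubryMK,sepmac}, the same paper proves that breathers and surface modes exist at a given nonresonant frequency if $s\neq0$ and $\gamma$ is small enough. It leaves larger values of $\gamma$ as an open question. The harmonic cradle is out of reach of that method, because $\gamma$ can be scaled out when $s=0$.

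Later work has relied on the discrete $p$-Schr\"odinger (DpS) equation, derived in \cite{jamesc} for small oscillations of (\ref{eqm}). James and Starosvetsky \cite{js} proved that it has breathers of both types. Bid\'egaray-Fesquet, Dumas and James \cite{bdj} deduced that (\ref{eqm}) has small solutions that stay close to breathers over long but finite times.

Among general methods, the closest to ours is the variational criterion of Aubry, Kopidakis and Kadelburg \cite{akk,ak}. It is designed for convex potentials, which here means $s\geq0$. It yields a breather whose frequency is a Lagrange multiplier and is not prescribed, and it does not deal with soft potentials or boundaries. A fixed point approach to nonlinearly coupled lattices is proposed in \cite{hk}. We are not aware of a proof that either breather type exists in (\ref{eqm}) at a prescribed frequency beyond weak coupling, nor of such a proof for surface modes.

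\vspace{1ex}

Our results hold for every $\gamma>0$. We write $\mu=|\omega^2-1|$.

\begin{theorem}
\label{t1}
Let $\gamma>0$ and $s\geq0$. For every $\omega>1$, system (\ref{eqm}) has a bond-centered breather and a site-centered breather of frequency $\omega$. Their energies are $O(\mu^4)$ as $\omega\to1$.
\end{theorem}

\begin{theorem}
\label{t2}
Let $\gamma>0$, $s>0$ and $\omega^2\geq1+210\,(\gamma^4/s)^{1/3}$. Then (\ref{eqm}) has a surface mode of frequency $\omega$ such that
\[
\sum_{n\geq1}\int_0^Ty_n^4\,dt\ \leq\ \frac79\int_0^Ty_0^4\,dt .
\]
The ratio of the two sides tends to $0$ as $\omega\to\infty$.
\end{theorem}

\begin{theorem}
\label{t3}
Let $\gamma>0$ and $s<0$. There exists $\mu_0>0$ such that the following holds for $0<\mu<\mu_0$.
\begin{itemize}
\item[(i)] If $\omega>1$, system (\ref{eqm}) has a bond-centered breather and a site-centered breather of frequency $\omega$, with energies $O(\mu^4)$.
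\item[(ii)] If $\omega<1$, it has a surface mode and a site-centered breather of frequency $\omega$. For both solutions, as $\omega\to1$,
\[
\|y_0\|_\infty\sim\sup_n\|y_n\|_\infty\sim\Big(\frac{8\mu}{3|s|}\Big)^{1/2},
\]
and $\mathcal{H}/\mu^{7/10}$ stays between two positive constants.
\end{itemize}
\end{theorem}

The first two theorems rest on a dual action principle in the spirit of Clarke and Ekeland \cite{ce}, posed on the cone of nonnegative contact forces. Force variables were used for the DpS equation in \cite{js}. We combine this principle with Nehari's constraint and with Lions' concentration-compactness method \cite{lions} (see \cite{pankov} for their use on lattices). The third theorem uses a Lyapunov--Schmidt reduction, as was done for linearly coupled oscillators in \cite{bpp}, and the lower bound of Modica--Mortola type known from phase transitions \cite{modica}.

From now on we rescale time so that all functions are even and $2\pi$-periodic. The operator $\partial_t^2+1$ becomes $L=\omega^2\partial_t^2+1$. We write $\langle u,v\rangle=\frac1{2\pi}\int_0^{2\pi}uv\,dt$, we denote by $\|\cdot\|_r$ the $L^r$ norm for this normalized measure, and we set $\theta u(t)=u(t+\pi)$. For sequences, $\|u\|_r^r=\sum_n\|u_n\|_r^r$ and $\langle u,v\rangle=\sum_n\langle u_n,v_n\rangle$. Since $\dot y(0)=0$, the energy of a solution is its potential energy at $t=0$.

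\vspace{1ex}

We start with the dual formulation, assuming $s\geq0$ and $\omega>1$. The operator $K=-L^{-1}$ multiplies the $k$th Fourier coefficient by $1/(k^2\omega^2-1)$. This factor equals $-1$ for $k=0$ and lies in $(0,1/(\mu k^2)]$ otherwise. Hence $K$ is symmetric, it is compact from $L^{4/3}$ to $C^0$, and
\begin{equation}
\label{kb}
\|Kg\|_\infty\leq(1+4/\mu)\,\|g\|_1 .
\end{equation}
We shall also need a sign property. If $f\geq0$, then $|\hat f_k|\leq\hat f_0=\|f\|_1$, and therefore
\begin{equation}
\label{attract}
\begin{split}
-\langle Kf,\theta f\rangle&=\sum_{k\in\mathbb{Z}}\frac{(-1)^{k+1}|\hat f_k|^2}{k^2\omega^2-1}\\
&\geq\Big(1-\frac{2}{\omega^2}\sum_{j\geq1}\frac1{4j^2-1}\Big)\|f\|_1^2=(1-\omega^{-2})\|f\|_1^2 .
\end{split}
\end{equation}

Our unknowns are the contact forces $f_n$ and the anharmonic forces $h_n$. Let $\C$ be the convex cone of pairs $w=(f,h)$ with $f\geq0$ and $\|w\|:=\|f\|_{5/3}+\|h\|_{4/3}<\infty$. If $s=0$ we set $h=0$ and omit all terms containing $h$. Define
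\[
g_n=f_n-f_{n-1}+h_n,\qquad y_n=Kg_n,\qquad q_n=\langle Kg_n,g_n\rangle,\qquad Q=\sum_nq_n,
\]
\[
F=\gamma^{-2/3}\|f\|_{5/3}^{5/3},\qquad H=s^{-1/3}\|h\|_{4/3}^{4/3},\qquad P=F+H,\qquad R=\frac F{10}+\frac H4 .
\]
The dual action is the $C^1$ functional
\[
J=\tfrac35F+\tfrac34H-\tfrac12Q=R+\tfrac12(P-Q).
\]
The functionals $F$, $H$, $P$, $R$ are weakly lower semicontinuous, and each $q_n$ is weakly sequentially continuous. Moreover
\begin{equation}
\label{gb}
\Big(\sum_n\|g_n\|_1^{5/3}\Big)^{3/5}\leq2\|w\|,\qquad |q_n|\leq C\|g_n\|_1^2,\qquad |Q|\leq C\|w\|^2 .
\end{equation}

We say that $w\in\C$ is \emph{admissible} if $w\neq0$ and $Q(w)\geq P(w)$. Then $P\leq C(P^{6/5}+P^{3/2})$ by (\ref{gb}), so there is a constant $P_0>0$ such that $P\geq P_0$ for all admissible $w$. If $Q(w)>0$, then $\tau w$ is admissible for large $\tau$. If $Q(w)>P(w)$, then $\tau w$ is admissible for $\tau<1$ close to $1$, and it has a smaller value of $R$.

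On $\mathbb{Z}$ the two symmetries act by
\[
(\Sy_1w)_n=(f_{-n},-h_{1-n}),\qquad(\Sy_2w)_n=(\theta f_{-1-n},-\theta h_{-n}).
\]
They preserve $F$, $H$ and $Q$, and they induce the previous actions on $y$. For $i=1,2$ we let $\C_i$ be the set of $\Sy_i$-invariant elements of $\C$. We also write $\C_0=\C$, on either $\mathbb{Z}$ or $\mathbb{N}_0$.

\begin{lemma}
\label{el}
If $w$ is a local minimizer of $R$ among the admissible elements of $\C_i$, then $Q(w)=P(w)$, $h_n=sy_n^3$ and $f_n=\gamma(y_n-y_{n+1})_+^{3/2}$. Thus $y$ is a nonzero classical solution of (\ref{eqm}), and $\sum_n\|y_n\|_\infty^{5/3}<\infty$.
\end{lemma}

\begin{proof}
We have $Q=P$, since otherwise $w$ could be scaled down. In other words, $J'(w)w=0$. Let $v\in\C_i$. The derivative of $(P-Q)(\tau w)$ at $\tau=1$ is $-\frac13F-\frac23H<0$. The implicit function theorem therefore gives a $C^1$ function $\tau(\epsilon)$, with $\tau(0)=1$, such that $P=Q$ at $w_\epsilon=\tau(\epsilon)(w+\epsilon v)$. For small $\epsilon\geq0$ this element is admissible, so $J(w_\epsilon)=R(w_\epsilon)\geq J(w)$. Differentiating at $\epsilon=0$ gives $J'(w)v\geq0$.

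This inequality extends to all $v=(\tilde f,\tilde h)\in\C$, because for $i=1,2$ we have $v+\Sy_iv\in\C_i$ and $J'(w)\Sy_iv=J'(w)v$. Explicitly,
\[
\sum_n\langle\gamma^{-2/3}f_n^{2/3}-(y_n-y_{n+1}),\tilde f_n\rangle+\langle s^{-1/3}h_n^{1/3}-y_n,\tilde h_n\rangle\geq0 .
\]
Hence $h_n=sy_n^3$ and $\gamma^{-2/3}f_n^{2/3}\geq y_n-y_{n+1}$. Since $J'(w)w=0$, equality holds almost everywhere on $\{f_n>0\}$, which is the contact law. Now $g_n$ is continuous, so $y_n\in C^2$, and $Ly_n=-g_n$ is equation (\ref{eqm}). Finally $y\neq0$ because $Q>0$, and summability follows from (\ref{kb}) and (\ref{gb}).
\end{proof}

\begin{lemma}
\label{split}
Let $w^j\in\C_i$ be admissible and converge weakly to $w\neq0$. If $w$ is not admissible, then for large $j$ there is an admissible $v^j\in\C_i$ with $R(v^j)\leq R(w^j)-\frac12R(w)$. It is obtained from $w^j$ by setting finitely many components to zero, including $f_0$ and $h_0$.
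\end{lemma}

\begin{proof}
Let $\pi_N$ be the restriction to a finite set of components, where these sets increase to the whole chain and are $\Sy_i$-invariant if $i\neq0$. Put $v^j=w^j-\pi_Nw^j$. The difference $Q(w^j)-Q(v^j)$ involves finitely many $q_n$, so it converges to $Q(w)-Q(w-\pi_Nw)$. This limit tends to $Q(w)$ as $N\to\infty$. On the other hand,
\[
\liminf_j\,\big(P(w^j)-P(v^j)\big)=\liminf_jP(\pi_Nw^j)\geq P(\pi_Nw),
\]
and the right side tends to $P(w)$. The same holds for $R$. Since $Q(w)<P(w)$, taking first $N$ and then $j$ large gives $Q(v^j)>P(v^j)$ and the bound on $R(v^j)$.
\end{proof}

\vspace{1ex}

We can now prove Theorem \ref{t1}. Let $\Gamma=\mathbb{Z}$ and let $c_i$ be the infimum of $R$ over the admissible elements of $\C_i$. Minimizing sequences are bounded, and $\C_i$ is weakly closed in a reflexive space. By Lemma \ref{split}, any nonzero weak limit of a minimizing sequence is admissible, hence a minimizer.

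\emph{Step 1: $c_0$ is attained.} Take $h=0$, $f_n=1+(-1)^n\cos t$ for $1\leq n\leq N$, and $f_n=0$ elsewhere. Then
\begin{equation}
\label{test}
Q=(2N-1)/\mu-2,
\end{equation}
which is positive for large $N$. Thus $0<c_0<\infty$. Along a minimizing sequence, (\ref{gb}) gives
\[
P_0\leq Q\leq\sup_n|q_n|^{1/6}\sum_n|q_n|^{5/6}\leq C\sup_n|q_n|^{1/6}.
\]
After translations, $|q_0|$ is bounded away from zero, so every weak limit is nonzero. In Steps 2 to 4, $w$ denotes a minimizer for $c_0$ and $y$ the corresponding solution.

\emph{Step 2: there are arbitrarily negative $m$ with $f_m\not\equiv0$.} Otherwise $y_n=sKy_n^3$ for all sufficiently negative $n$. As $\|y_n\|_\infty\to0$, these $y_n$ eventually vanish by (\ref{kb}). Let $k$ be the smallest index with $y_k\not\equiv0$. The equation at site $k-1$ gives $f_{k-1}=0$, that is, $y_k\geq0$. Averaging the equation at site $k$ gives $\langle y_k+sy_k^3,1\rangle=-\langle f_k,1\rangle\leq0$. Hence $y_k\equiv0$, a contradiction.

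\emph{Step 3: $c_1<2c_0$.} Translate $w$ so that $f_0\not\equiv0$. Let $w^+\in\C_1$ have the same components $f_n$ ($n\geq0$) and $h_n$ ($n\geq1$) as $w$. Let $w^-\in\C_1$ have the same components $f_n$, $h_n$ ($n\leq0$) as $w$. The value of each of $P$, $Q$, $R$ at $w$ is the mean of its values at $w^+$ and $w^-$. Both elements are nonzero, so one of them is admissible, and both have $R<2R(w)$.

\emph{Step 4: $c_2<2c_0$.} A reflection at a site does not split $Q$ exactly. Instead we show that the breather is attracted by a distant mirror image. Let $m\to-\infty$ along indices for which $\rho:=\|f_m\|_1>0$, and note that $\rho\to0$. Write $w=u+v$, where $u$ consists of the components $f_n$ ($n<m$) and $h_n$ ($n\leq m$). Set
\[
\sigma=\Big(\sum_{n\leq m}\|y_n\|_\infty^{5/3}\Big)^{3/5},
\]
which also tends to $0$. The force laws give $\|u\|\leq C\sigma^{3/2}$. For $n\leq m$ we have $g_n(v)=0$, except that $g_m(v)=f_m$. For $n>m$ we have $g_n(u)=0$. Thus (\ref{kb}) and (\ref{gb}) give $\sigma\leq C(\rho+\sigma^{3/2})$. It follows that $\sigma\leq C\rho$ and $\|u\|\leq C\rho^{3/2}$, so
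\[
Q(w)-Q(v)=2\langle Kf_m,g_m(u)\rangle+Q(u)=O(\rho^{5/2}).
\]
Since $Q(w)=P(w)\geq P(v)$, we get $Q(v)\geq P(v)-C\rho^{5/2}$.

Relabel the sites so that $m=0$, and put $\tilde v=v+\Sy_2v\in\C_2$. The two terms have disjoint supports, so $P(\tilde v)=2P(v)$ and $R(\tilde v)=2R(v)\leq2c_0$. They interact only through $g_0(\tilde v)=f_0-\theta f_0$. By (\ref{attract}),
\[
Q(\tilde v)=2Q(v)-2\langle Kf_0,\theta f_0\rangle\geq P(\tilde v)-2C\rho^{5/2}+2(1-\omega^{-2})\rho^2 .
\]
For small $\rho$ this exceeds $P(\tilde v)$, and scaling $\tilde v$ down gives $c_2<2c_0$.

\emph{Step 5: $c_1$ and $c_2$ are attained.} Suppose that a minimizing sequence $w^j\in\C_i$ converges weakly to $0$. Let $v^j$ be its restriction to the indices $n\geq1$. By symmetry, $2P(v^j)\leq P(w^j)$ and $2R(v^j)\leq R(w^j)$. Moreover $Q(w^j)-2Q(v^j)\to0$, because this difference involves only a few $q_n$ near the origin. Hence
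\[
Q(v^j)\geq\max\big(P(v^j),P_0/2\big)-o(1).
\]
With $\tau_j=\max\big(1,P(v^j)/Q(v^j)\big)^3$, the element $\tau_jv^j$ is admissible and $\tau_j\to1$. This gives $2c_0\leq c_i$, contradicting Steps 3 and 4. So $c_i$ is attained, and Lemma \ref{el} provides a solution with symmetry $\Sy_i$.

\emph{Step 6: the period is minimal.} Suppose that a minimizer $w\in\C_i$ has period $2\pi/k$ with $k\geq2$, and let $\tilde w(t)=w(t/k)$. All norms are unchanged, and each harmonic of order $kl$ becomes a harmonic of order $l$. Thus $q_n(\tilde w)\geq q_n(w)$, with strict inequality unless $g_n$ is constant. Since $Q(w)>0$, some $g_n$ is not constant, and $Q(\tilde w)>P(\tilde w)$. If $\tilde w\in\C_i$, scaling it down contradicts minimality.

We do have $\tilde w\in\C_i$, except possibly when $i=2$ and $k$ is even. In that case $\theta w=w$, so $h_0=0$ and $g_0=0$. We then replace $\tilde w$ by $v+\Sy_2v$, where $v$ is the restriction of $\tilde w$ to $n\geq0$. This changes neither $P$, nor $R$, nor $q_n$ for $n\neq0$. The new $g_0$ has zero mean, so $q_0\geq0$, and the same contradiction follows.

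\emph{Step 7: the energy.} For small $\mu$, (\ref{test}) with $N=1$ shows that the test element becomes admissible after multiplication by $C\mu^3$. Hence $c_i<2c_0\leq C\mu^5$, and minimizers satisfy $\|w\|\leq C\mu^3$. By (\ref{kb}) and (\ref{gb}), $\sum_n\|y_n\|_\infty^2\leq C\mu^4$, which gives $\mathcal{H}=O(\mu^4)$. Theorem \ref{t1} is proved.

\vspace{1ex}

We turn to Theorem \ref{t2}, with $\Gamma=\mathbb{N}_0$ and $s>0$. The surface mode will be a local minimizer of $R$. Let $\Lambda>0$ be the maximum of $\langle K\varphi,\varphi\rangle$ over single functions with $\|\varphi\|_{4/3}\leq1$, which exists because $K$ is compact. The Cauchy--Schwarz and Hausdorff--Young inequalities give
\[
\Lambda\leq\frac1\mu\Big(\sum_{k\neq0}k^{-4}\Big)^{1/2}\leq\frac3{2\mu}.
\]
The assumption on $\omega$ then implies $\gamma^4\Lambda^3/s\leq140^{-3}$, so that
\[
\beta:=4\Big(\frac{5\gamma^4\Lambda^3}{2s}\Big)^{1/5}\leq\frac14 .
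\]
Put $b=1/(s\Lambda^2)$ and $H_n=s^{-1/3}\|h_n\|_{4/3}^{4/3}$. Let $w_*$ have $h_0$ as its only nonzero component, equal to $s^{-1/2}\Lambda^{-3/2}$ times a maximizer $\varphi$. Then $Q(w_*)=P(w_*)=b$ and $R(w_*)=b/4$.

We claim that every admissible $w$ with $R(w)\leq b/4$ satisfies
\begin{equation}
\label{conc}
\xi:=\max_nH_n\geq(1-\beta)^2\,b\geq\tfrac9{16}\,b .
\end{equation}
Indeed, $\Lambda\|h_n\|_{4/3}^2=b^{-1/2}H_n^{3/2}\leq(\xi/b)^{1/2}H_n$. Since $F\leq5b/2$, we also have $4\Lambda\|f\|_{5/3}^2=4\Lambda\gamma^{4/5}F^{6/5}\leq\beta F$. Consequently
\[
\begin{split}
P\leq Q\leq\Lambda\sum_n\|g_n\|_{4/3}^2&\leq\Big[\big((\xi/b)^{1/2}H\big)^{1/2}+(\beta F)^{1/2}\Big]^2\\
&\leq\big((\xi/b)^{1/2}+\beta\big)\,P,
\end{split}
\]
which proves (\ref{conc}).

Now minimize $R$ over the admissible elements that satisfy the weakly closed constraint $\sum_{n\geq1}H_n\leq b/2$. Since $w_*$ is one of them, there is a minimizing sequence $w^j$ with $R(w^j)\leq b/4$, and we may assume that it converges weakly to some $w$. By (\ref{conc}), $H_0(w^j)\geq9b/16$. For the same reason, setting $h_0$ and possibly other components of $w^j$ to zero never produces an admissible element.

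If $w=0$, setting $h_0$ to zero would change $Q$ by $o(1)$ and lower $P$ by at least $9b/16$, so it would produce an admissible element. Hence $w\neq0$, and Lemma \ref{split} shows that $w$ is admissible. It is thus a minimizer. Using (\ref{conc}) and $H\leq b$, we obtain
\[
H_0\geq(1-\beta)^2b,\qquad\sum_{n\geq1}H_n\leq\big(1-(1-\beta)^2\big)\,b\leq\tfrac7{16}\,b .
\]
The constraint is therefore inactive, and Lemma \ref{el} applies. The period is minimal by the argument of Step 6, which respects the constraint. Finally $H_n=s\|y_n\|_4^4$, and $\beta\to0$ as $\omega\to\infty$. This proves Theorem \ref{t2}.

\vspace{1ex}

For soft potentials the nonlinearity is no longer convex, and we proceed by reduction to the first harmonic. Fix $\gamma>0$ and $s<0$, assume $|\omega-1|\leq1/4$, and set $p=5/2$. Constants may depend on $\gamma$ and $s$, but not on $\omega$. With $(Dy)_n=y_n-y_{n+1}$, equation (\ref{eqm}) reads $Ly+\N(y)=0$, where
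\[
\N(y)=sy^3+\gamma D^*(Dy)_+^{3/2}
\]
is the gradient of $\Phi(y)=\frac s4\|y\|_4^4+\frac\gamma p\|(Dy)_+\|_p^p$. Let $|y|_r$ be the $\ell_r$ norm of the sequence $\|y_n\|_\infty$. The map $\N$ is $C^1$ on $\ell_2(\Gamma;C^0)$, with $\N(0)=0$ and $\N'(0)=0$.

Let $\Pi$ be the projection that removes the first harmonic. Then $L^{-1}\Pi$ is bounded from $C^0$ to $C^2$, uniformly in $\omega$. Write $y=u+z$, where $u_n=A_n\cos t$ and $z=\Pi z$. For $A$ in a ball of $\ell_2$ independent of $\omega$, the contraction principle gives a unique small solution $z=z(A)$ of
\begin{equation}
\label{range}
z=-L^{-1}\Pi\,\N(u+z).
\end{equation}
It is $C^1$ in $A$, it satisfies $|z|_2\leq\|A\|_2$, and it commutes with the symmetries. These act by $A_n\mapsto-A_{1-n}$ and $A_n\mapsto A_{-n}$ respectively.

For $2\leq r\leq\infty$ and small $y$, we have $|\N(y)|_r\leq C|y|_\infty^{1/2}|y|_r$ and $|D\N(y)|_r\leq C|y|_\infty^{1/2}|Dy|_r$. Since $D$ commutes with $L^{-1}\Pi$, equation (\ref{range}) gives, after shrinking the ball,
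\begin{equation}
\label{zb}
|z|_r\leq C\|A\|_2^{1/2}\|A\|_r,\qquad|Dz|_r\leq C\|A\|_2^{1/2}\|DA\|_r .
\end{equation}

The reduced action $I(A)=\langle Ly,y\rangle+2\Phi(y)$ satisfies $Ly+\N(y)=\nabla I(A)\cos t$. A nonzero critical point of $I$, or of its restriction to a symmetry class, thus gives a solution of (\ref{eqm}). Its period is minimal because its first harmonic does not vanish. With $\kappa=\|\cos\|_p^p$, we have
\begin{equation}
\label{red}
I(A)=\frac{1-\omega^2}2\|A\|_2^2+\frac{\kappa\gamma}p\|DA\|_p^p-\frac{3|s|}{16}\|A\|_4^4+\mathcal{R}(A),
\end{equation}
where
\[
\mathcal{R}(A)=2\Phi(y)-2\Phi(u)-\langle\N(y),z\rangle,\qquad \mathcal{R}'(A)A=2\langle\N(y)-\N(u),u\rangle .
\]
H\"older's inequality and (\ref{zb}) yield
\begin{equation}
\label{rb}
|\mathcal{R}(A)|+|\mathcal{R}'(A)A|\leq C\|A\|_2^{1/2}\big(\|DA\|_p^p+\|A\|_4^4\big).
\end{equation}

We use two further facts. First, if $A^j$ converges weakly to $A$ within the ball and $\nabla I(A^j)\to0$, then $\nabla I(A)=0$. Indeed, by Ascoli's theorem a subsequence of $z(A^j)$ converges uniformly at each site. Its limit solves (\ref{range}), so it equals $z(A)$, and one can pass to the limit in the equation at each site.

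Second, we use the mountain pass theorem in the following form \cite{bn}. Let $E$ be $C^1$ on a Hilbert space, with $E(0)=0$. Assume that $E$ has a positive infimum on a sphere centered at $0$, and that $E(\psi)<0$ for some $\psi$ outside this sphere. Then there is a sequence $\phi^j$ with $E'(\phi^j)\to0$ and $E(\phi^j)\to c$, where $0<c\leq\max_{0\leq\tau\leq1}E(\tau\psi)$.

Below, $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and $\eta$ denotes a positive quantity that tends to $0$ with $\mu$.

\vspace{1ex}

Let us prove part (i) of Theorem \ref{t3}, working in either symmetry class. Set $A=a\phi$ with $a=(\mu/\kappa\gamma)^2$, and write $X=\|\phi\|_2^2$ and $Y=\|D\phi\|_p^p$. By (\ref{red}),
\[
-I/(\mu a^2)=X/2-Y/p+e(\phi),
\]
whose leading part is the stationary DpS functional. Define $E=X/2-Y/p+\tilde e$ on the whole class, with $\tilde e=\chi(X)\,e$. By (\ref{rb}), $|\tilde e|+|\tilde e'(\phi)\phi|\leq\eta X$.

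The sequences $(-1,2,-2,1)$ and $(1,-3,4,-3,1)$, suitably centered and extended by zero, belong to the first and second class respectively. Both satisfy $Y/X^{5/4}>3.66$. The mountain pass theorem along their rays gives a sequence $\phi^j$ with $0<c\leq(1+O(\eta))/(10\cdot3.66^4)$. Since
\[
E-\tfrac1pE'(\phi)\phi=\big(\tfrac1{10}+O(\eta)\big)X
\]
and $3.66^4>179$, we have $\limsup_jX(\phi^j)<1/170$ for small $\mu$. In particular the cutoff is inactive. It remains to exclude that $\phi^j$ converges weakly to $0$.

For any $\psi\in\ell_2(\mathbb{Z})$, the inequality $(x-x')^4\leq2x^4+2x'^4+12x^2x'^2$ gives
\[
\|D\psi\|_4^4\leq4\|\psi\|_2^4+4\sum_n\psi_n^2\psi_{n+1}^2\leq5\|\psi\|_2^4 .
\]
The last step bounds the sum by the product of the sums of $\psi_n^2$ over even and over odd sites. As $\|D\psi\|_2^2\leq4\|\psi\|_2^2$, H\"older's inequality yields $Y(\psi)\leq320^{1/4}X(\psi)^{5/4}$.

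If $\phi^j$ converged weakly to $0$, then up to an error $o(1)$ in $\ell_2$ it would be the sum of two mirror images with separated supports. We would get
\[
Y\leq2\cdot320^{1/4}(X/2)^{5/4}+o(1)=160^{1/4}X^{5/4}+o(1).
\]
But $E'(\phi^j)\phi^j\to0$ gives $Y\geq(1-\eta)X-o(1)$, and $X$ stays away from $0$ because $c>0$. Hence $\liminf_jX(\phi^j)\geq(1-\eta)^4/160$, a contradiction for small $\mu$. We obtain a nonzero critical point with $\|A\|_2\leq a$, so $\mathcal{H}=O(\mu^4)$. This proves (i).

\vspace{1ex}

In part (ii) the solutions become wide as $\omega\to1$, and a continuum problem replaces the DpS equation. We treat the surface mode first, so $\Gamma=\mathbb{N}_0$. Set
\[
A=a\phi,\qquad a^2=\frac{4\mu}{3|s|},\qquad\delta^{-p}=\frac{\kappa\gamma a^{1/2}}\mu .
\]
The mesh size $\delta$ is a constant multiple of $\mu^{3/10}$. We now let
\[
X=\delta\|\phi\|_2^2,\qquad Y=\delta^{1-p}\|D\phi\|_p^p,\qquad Z=\delta\|\phi\|_4^4,\qquad E_0=\frac X2+\frac Yp-\frac Z4 ,
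\]
so that $\delta I/(\mu a^2)=E_0+e(\phi)$, where $e$ is the rescaled remainder $\mathcal{R}$. On $[0,\sqrt2]$ define
\[
U(v)=\frac{v^2}2-\frac{v^4}4\geq0,\qquad G(v)=\Big(\frac53U(v)\Big)^{3/5},
\]
and put $c_*=\int_0^{\sqrt2}G\,dv$ and $M=21c_*$. Since $\|A\|_2^2=O(\mu^{7/10})X$, the function $\tilde e=\chi(X/M)\,e$ is defined on all of $\ell_2$ for small $\mu$. By (\ref{rb}), it satisfies $|\tilde e|+|\tilde e'(\phi)\phi|\leq\eta(Y+Z)$. We apply the mountain pass theorem to $E=E_0+\tilde e$. This functional has a positive infimum on small spheres, since $E\geq(X-Z)/2$ and $Z\leq X^2/\delta$.

\emph{Upper bound on the level.} Let $\phi_*$ be the solution of $\phi_*'=-(\frac53U(\phi_*))^{2/5}$ that starts at $\phi_*(0)=\sqrt2$ and decreases strictly until it reaches $0$. It does so at a finite distance, because $U^{-2/5}$ is integrable. Extended by zero, $\phi_*$ is $C^1$ on $\mathbb{R}_+$, with $\phi_*'(0)=0$, and it solves
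\[
\big(|\phi_*'|^{1/2}\phi_*'\big)'=\phi_*-\phi_*^3 .
\]
Let $X_*$, $Y_*$, $Z_*$ be the integrals of $\phi_*^2$, $|\phi_*'|^p$, $\phi_*^4$. Multiplying the equation by $\phi_*$ gives $X_*+Y_*=Z_*$. Hence $\tau^2X_*/2+\tau^pY_*/p-\tau^4Z_*/4$ is maximal at $\tau=1$, where it equals
\[
\int_0^\infty\Big(\frac1p|\phi_*'|^p+U(\phi_*)\Big)dx=\int_0^\infty|\phi_*'|\,G(\phi_*)\,dx=c_* .
\]
Using the ray through the sequence $\phi_*(n\delta)$ and the convergence of Riemann sums, we obtain a sequence $\phi^j$ with $E'(\phi^j)\to0$ at a level $0<c\leq c_*+\eta$.

For small $\mu$ we have $E-\frac13E'(\phi)\phi\geq\frac1{20}(X+Y+Z)$, so $\phi^j$ is bounded. Also $X+Y+Z$ stays away from $0$ as $j\to\infty$, because $c>0$. After discarding finitely many terms and enlarging $\eta$, every $\phi^j$ therefore satisfies
\begin{equation}
\label{ps}
0<X+Y+Z\leq M,\qquad E_0\leq c_*+\eta,\qquad|X+Y-Z|\leq\eta\,(X+Y+Z).
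\end{equation}
In particular the cutoff is inactive.

\emph{Lower bound.} Let $\psi\in\ell_2$ satisfy $\|\psi\|_\infty=\sqrt2$ and $\|D\psi\|_\infty\leq\sigma$, and write $v_n=|\psi_n|$. Young's inequality gives
\[
\tfrac1p\,\delta^{1-p}|v_n-v_{n+1}|^p+\delta\,U(v_{n+1})\geq|v_n-v_{n+1}|\,G(v_{n+1}).
\]
The right side is at least the integral of $G_\sigma$ over the interval between $v_n$ and $v_{n+1}$, where $G_\sigma(v)$ is the minimum of $G$ on $[v-\sigma,v+\sigma]\cap[0,\sqrt2]$. The sequence $v_n$ goes from $v_0$ up to $\sqrt2$ and then tends to $0$. Summing over $n$, and using that $G_\sigma\to G$ uniformly, we find
\begin{equation}
\label{mm}
E_0(\psi)\geq c_*+\int_{|\psi_0|}^{\sqrt2}G\,dv-o(1)\qquad(\sigma\to0),
\end{equation}
uniformly in $\psi$ and $\delta$.

\emph{Localization at the boundary.} We claim that (\ref{ps}) implies
\begin{equation}
\label{peak}
|\phi_0|\to\sqrt2,\qquad\|\phi\|_\infty\to\sqrt2\qquad(\mu\to0),
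\end{equation}
uniformly in $\phi$. To see this, take any sequence $\mu\to0$ and, for each $\mu$, any $\phi$ satisfying (\ref{ps}). We have $X\leq(1+O(\eta))Z$ and $Z\leq\|\phi\|_\infty^2X$, so $\tau=\sqrt2/\|\phi\|_\infty$ is bounded. Moreover $\|D\phi\|_\infty\leq\delta^{3/5}M^{2/5}\to0$. Along a subsequence, $X$, $Y$, $Z$, $\tau$ and $\tau|\phi_0|$ have limits $\bar X$, $\bar Y$, $\bar Z$, $\bar\tau$ and $\bar v$. Put
\[
\zeta(x)=x^2\bar X/2+x^p\bar Y/p-x^4\bar Z/4 .
\]
From (\ref{ps}), and from (\ref{mm}) applied to $\tau\phi$, we get
\[
\bar X+\bar Y=\bar Z,\qquad\zeta(1)\leq c_*,\qquad\zeta(\bar\tau)\geq c_*+\int_{\bar v}^{\sqrt2}G\,dv .
\]
The last inequality shows that $\zeta\not\equiv0$. The first identity then shows that $x=1$ is the only maximum point of $\zeta$ on $[0,\infty)$. Hence $\bar\tau=1$ and $\bar v=\sqrt2$, which proves (\ref{peak}).

Now fix a small $\mu$ and let $\phi$ be a weak limit of $\phi^j$. Then $A=a\phi$ is a critical point of $I$. It inherits (\ref{peak}) and the bounds $X,Y\leq M$, and in particular it is nonzero. By (\ref{zb}), $y_n=a\phi_n\cos t+o(a)$ uniformly in $n$, which gives the amplitude asymptotics. By (\ref{zb}) again, $\mathcal{H}=(\frac12+o(1))\,a^2X/\delta$. The estimate $|\phi_n-\phi_0|\leq(n\delta)^{3/5}M^{2/5}$ and (\ref{peak}) bound $X$ from below by a positive constant. Thus $\mathcal{H}$ is of exact order $a^2/\delta$, that is, of order $\mu^{7/10}$.

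For the site-centered breather, we restrict $I$ to the sequences on $\mathbb{Z}$ with $A_n=A_{-n}$ and divide it by $2$. The leading part is the same as above, except that the site $n=0$ has weight $1/2$ in $X$ and $Z$. This affects neither the limits of the Riemann sums nor (\ref{mm}), whose proof does not use the term $U(v_0)$. The remainder obeys the same bound, so the argument applies unchanged. This completes the proof of Theorem \ref{t3}.

\vspace{1ex}

The spatial decay of all these solutions follows from an estimate proved in \cite{nolta}. If a solution of (\ref{eqm}) has a period $T\notin2\pi\mathbb{N}$ and $\|y_n\|_\infty\to0$ as $|n|\to\infty$, then there exist $C>0$ and $\lambda\in(0,1)$ such that
\[
\|y_n\|_\infty\leq C\lambda^{(3/2)^{|n|}}
\]
for all large $|n|$. Our periods lie in $(0,2\pi)$ or in $(2\pi,8\pi/3]$, so this bound applies to every solution of Theorems \ref{t1}, \ref{t2} and \ref{t3}.

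\vspace{1ex}

To conclude, system (\ref{eqm}) has exact breathers of both symmetry types for every contact stiffness and every value of $s$, and it has surface modes for every contact stiffness whenever $s\neq0$. For harmonic and hard potentials, the breathers cover the whole frequency range $\omega>1$. For soft potentials, surface modes exist with arbitrarily small energy, in agreement with the computations of \cite{nolta}.

Several questions remain. We have not shown that these solutions are unique or stable, nor that they lie on continuous branches issued from $\gamma=0$. The constant in Theorem \ref{t2} is not sharp: for $\gamma=s=1$ it covers $\omega\geq14.6$, whereas the critical frequency computed in \cite{nolta} is about $1.96$. The energy threshold observed there for hard surface modes is still unproved. Finally, for soft potentials our results are limited to a neighborhood of $\omega=1$ that depends on $\gamma^4/s$.

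\end{document}
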